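\documentclass[10pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\disk}{\mathrm{Disk}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\obs}{\mathrm{Obs}}
\newcommand{\ialg}{\mathcal{A}\mathrm{lg}}
\newcommand{\Fin}{\mathrm{Fin}_*}
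\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof that Coloured Disks Localize to Little Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Elliott and Safronov: $\EE_n$-algebras are those algebras over the operad of disks coloured by their radii on which concentric inclusions act by equivalences. The proof consists of one straight-line homotopy and an application of the Yoneda lemma. It is valid for algebras in any $\infty$-operad, and it applies without change to framed disks. We also recall how the theorem is applied to the observables of a topological twist.
\end{abstract}

\section{Introduction}

In the approach to quantum field theory of Costello and Gwilliam \cite{CG}, observables supported on disjoint regions can be multiplied to give an observable on any larger region. When a theory on $\RR^n$ is invariant under translations, the observables on a disk depend only on its radius. Their products are then indexed by configurations of disks with prescribed radii. These configurations form a coloured operad $\disk_n^{\col}$.

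In a topological theory one expects the radii to play no role, so that the observables form an algebra over the little disks operad $\EE_n$. Elliott and Safronov \cite{ES} made this precise in their study of Witten's topological twists \cite{Witten}. Their main theorem says that the radii can be forgotten exactly when the inclusions of concentric disks act by equivalences.

In this paper we will deduce their theorem from two observations.
\begin{itemize}
\item If the outer radius exceeds the sum of the inner radii, then prescribing the radii does not change the homotopy type of the space of configurations. The homotopy is given by a formula.
\item The outer disk can be made as large as we like by concentric inclusions. The Yoneda lemma turns this into the required statement about algebras.
\end{itemize}

\begin{remark}
The proof in \cite{ES} identifies $\EE_n$ with a homotopy pushout of simplicial coloured operads. It uses the model structure of Cisinski and Moerdijk \cite{CM}, a cofibrant replacement, a comparison of strict and homotopy pushouts, and a computation of the operations of the strict pushout. It then analyzes a pullback of $\infty$-categories of algebras. None of these steps occurs below. From the theory of $\infty$-operads we use only the definitions.
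\end{remark}

\subsection{Forgetting the radii}

Rescaling the outer disk to the unit disk gives a map from $\disk_n^{\col}$ to a model $\disk_n$ of $\EE_n$. The following is \cite[Theorem 2.29]{ES}, where $\cC$ is assumed to be a presentable symmetric monoidal $\infty$-category.

\begin{theorem}[See Theorem \ref{main_thm}]
For any $\infty$-operad $\cC$, restriction identifies $\ialg_{\disk_n}(\cC)$ with the full subcategory of $\ialg_{\disk_n^{\col}}(\cC)$ on the algebras $A$ such that $A(r)\to A(R)$ is an equivalence whenever $r\le R$.
\end{theorem}

Let us indicate where the ingredients come from. The idea that the radii cease to matter in a limit is already in \cite[Proposition 2.27]{ES}, where the inner radii tend to zero and the outer radius to infinity. Calaque and Carmona \cite{CC} made room by passing to large scales, without shrinking any disk. They did so to localize a different, discrete, operad of disks, and their proof goes through spaces of nested configurations. Our categorical step, Proposition \ref{localization_prop}, is an elementary form of the calculus of fractions of Gabriel and Zisman \cite{GZ}; see \cite[Section 7.2]{Cisinski} for the $\infty$-categorical theory. We prove it directly and claim no novelty for it.

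For equal radii, the threshold in our geometric step, Lemma \ref{radii_lemma}, was found by Alpert \cite[Theorem 2]{Alpert} using the Morse theory of Baryshnikov, Bubenik and Kahle \cite{BBK}. The formula that we use instead is a weighted version of the spatial rank from multivariate statistics \cite{MO}. We have not seen it used for this purpose.

There are also general tools for recognizing localizations of operads. These include Lurie's weak approximations \cite[Section 2.3.3]{HA}, the calculus of fractions for discrete operads \cite[Appendix A]{BCGS}, and the recent criteria of Arakawa, Carmona and Pratali \cite{ACP}. Our argument does not rely on any of them.

\subsection{Oriented and twisted theories}

Given a group $G$ acting orthogonally on $\RR^n$, we may label each inner disk by an element of $G$. For $G=\mathrm{SO}(n)$ this gives the framed little disks. The labels take no part in our argument, so we also obtain \cite[Theorem 2.38]{ES}; see Theorem \ref{G_thm}. The application which motivated these results is the following.

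\begin{theorem}[See Corollary \ref{twist_cor}]
Let $\obs^Q$ be the twist of a supersymmetric prefactorization algebra on $\RR^n$ by a topological twisting datum. If the maps $\obs^Q(B_r(0))\to\obs^Q(B_R(0))$ are quasi-isomorphisms for $r\le R$, then $\obs^Q(B_1(0))$ is an $\EE_n$-algebra.
\end{theorem}

\subsection{Structure of the paper}

Section \ref{comparison_section} contains the whole proof of the main theorem. After fixing notation (Section \ref{operads_section}) we prove the geometric statement (Section \ref{radii_section}) and the categorical one (Section \ref{localization_section}). We combine them in Section \ref{theorem_section} and add $G$-structures in Section \ref{G_section}.

Section \ref{twist_section} treats the application to observables and is not needed for the main theorem. The construction there is that of \cite{ES}, which follows \cite[Chapter 5]{CG}. We include it so that the application does not depend on the lemmas of \cite{ES}.

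\section{Coloured Disks and $\EE_n$-Algebras} \label{comparison_section}

We use the language of \cite{HTT,HA}. We write $\cS$ for the $\infty$-category of spaces and $\cP(\cA)=\Fun(\cA^{\op},\cS)$ for presheaves on $\cA$. We enlarge the universe when necessary.

\subsection{Operads of Disks} \label{operads_section}

A topological coloured operad $\cO$ has an $\infty$-category of operators $\cO^\otimes\to\Fin$ \cite[Section 2.1.1]{HA}. Its objects are finite tuples of colours, and
\begin{equation} \label{maps_eqn}
\Map\big((c_1,\dots,c_k),(d_1,\dots,d_m)\big)\simeq\coprod_{f\colon\langle k\rangle\to\langle m\rangle}\ \prod_{j=1}^m\cO\big((c_i)_{f(i)=j}\,|\,d_j\big).
\end{equation}
Let $\cC^\otimes\to\Fin$ be an $\infty$-operad, for instance a symmetric monoidal $\infty$-category. Its \emph{inert} morphisms are the coCartesian lifts of the inert maps in $\Fin$. By definition, $\ialg_\cO(\cC)$ is the full subcategory of $\Fun_{\Fin}(\cO^\otimes,\cC^\otimes)$ on the functors which preserve inert morphisms.

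\begin{definition}
The operad $\disk_n^{\col}$ has set of colours $\RR_{>0}$ and spaces of operations
\[
\disk_n^{\col}(r_1,\dots,r_k|R)=\big\{x\in(\RR^n)^k : |x_i|+r_i\le R,\ \ |x_i-x_j|>r_i+r_j\text{ for }i\ne j\big\}.
\]
The operad $\disk_n$ has one colour and spaces of operations
\[
\disk_n(k)=\big\{(x,\rho)\in(\RR^n)^k\times\RR_{>0}^k : x\in\disk_n^{\col}(\rho_1,\dots,\rho_k|1)\big\}.
\]
Composition inserts one configuration into a disk of another, by a translation in the first case and by a translation and a dilation in the second. We let $p\colon\disk_n^{\col}\to\disk_n$ be the map of operads $x\mapsto(x/R,r/R)$.
\end{definition}

These are the operads of \cite[Section 2.3]{ES}. For $r\le R$ we call the point $0\in\disk_n^{\col}(r|R)$ the \emph{concentric inclusion}. In an algebra $A$ it induces the map $A(r)\to A(R)$. The space $\disk_n(1)$ is convex, so $p$ sends each concentric inclusion to an operation homotopic to the identity.

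\subsection{Prescribing the Radii} \label{radii_section}

\begin{lemma} \label{radii_lemma}
If $R>r_1+\dots+r_k$, then $p\colon\disk_n^{\col}(r_1,\dots,r_k|R)\to\disk_n(k)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
For $k=0$ both spaces are points, so let $k\ge1$. After rescaling we may take $R=1$. Then $p$ is the inclusion of the slice $\{\rho=r\}$, and $\lambda=1/(r_1+\dots+r_k)$ is greater than $1$. Given $(x,\rho)\in\disk_n(k)$, put
\[
u_{ij}=\frac{x_i-x_j}{|x_i-x_j|}\quad(i\ne j),\qquad u_{ii}=0,\qquad y_i=\lambda\sum_{l=1}^k r_l\,u_{il}.
\]
Consider the following conditions on a pair $(z,\sigma)\in(\RR^n)^k\times\RR^k_{>0}$:
\begin{equation} \label{convex_eqn}
|z_i|+\sigma_i\le1,\qquad\langle z_i-z_j,u_{ij}\rangle>\sigma_i+\sigma_j\quad(i\ne j).
\end{equation}
They define a convex subset of $\disk_n(k)$ which contains $(x,\rho)$. We claim that it also contains $(y,r)$.

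The first condition holds because $|y_i|+r_i\le\lambda\sum_{l\ne i}r_l+\lambda r_i=1$. For the second, write
\[
\langle y_i-y_j,u_{ij}\rangle=\lambda\sum_l r_l\,\langle u_{il}-u_{jl},u_{ij}\rangle.
\]
For $l=i$ and for $l=j$ the inner product on the right equals $1$. For any other $l$ it is non-negative. Indeed, if $a=x_i-x_l$ and $b=x_j-x_l$, then $a-b$ is a positive multiple of $u_{ij}$, and
\[
\Big\langle\frac a{|a|}-\frac b{|b|},\,a-b\Big\rangle=(|a|+|b|)\Big(1-\frac{\langle a,b\rangle}{|a||b|}\Big)\ge0.
\]
Hence $\langle y_i-y_j,u_{ij}\rangle\ge\lambda(r_i+r_j)>r_i+r_j$, which proves the claim.

Since $y$ depends continuously on $x$, the formula $(1-\tau)(x,\rho)+\tau(y,r)$ defines a homotopy in $\disk_n(k)$ from the identity to a map into the slice. This homotopy carries the slice into itself, so its final map is a homotopy inverse to $p$.
\end{proof}

\subsection{A Criterion for Localization} \label{localization_section}

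\begin{prop} \label{localization_prop}
Let $p\colon\cA\to\cB$ be an essentially surjective functor of $\infty$-categories. Suppose that for each $Y\in\cA$ we are given a sequence of \emph{transition maps} $Y=Y_0\to Y_1\to Y_2\to\cdots$ such that:
\begin{enumerate}
\item $p$ sends the transition maps to equivalences;
\item for each $X\in\cA$, the map $\Map(X,Y_t)\to\Map(pX,pY_t)$ is an equivalence for all sufficiently large $t$.
\end{enumerate}
Then for every $\infty$-category $\cX$ the functor $p^*\colon\Fun(\cB,\cX)\to\Fun(\cA,\cX)$ is fully faithful. Its essential image consists of the functors which invert all transition maps.
\end{prop}

\begin{proof}
By (1), every functor in the image inverts the transition maps. We first prove the remaining assertions for presheaves. Write $h_Y$ for the presheaf represented by $Y$. The restriction $p^*\colon\cP(\cB)\to\cP(\cA)$ has a right adjoint $p_*$, given by right Kan extension. By the Yoneda lemma, the counit $p^*p_*F\to F$ evaluated at $Y$ is the map
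\[
\Map(p^*h_{pY},F)\longrightarrow\Map(h_Y,F)
\]
induced by the canonical map $h_Y\to p^*h_{pY}$. The latter fits into a commutative square
\[
\xymatrix{
h_Y\ar[r]\ar[d] & \colim_t h_{Y_t}\ar[d]^{\simeq}\\
p^*h_{pY}\ar[r]^-{\simeq} & \colim_t p^*h_{pY_t}.
}
\]
The bottom map is an equivalence by (1). The right map is an equivalence by (2), because colimits of presheaves are computed pointwise. So the counit at $Y$ is identified with the projection $\lim_tF(Y_t)\to F(Y)$. If $F$ inverts the transition maps, this is an equivalence, and $F\simeq p^*p_*F$ lies in the image of $p^*$.

In particular the counit is an equivalence on $p^*E$ for every $E\in\cP(\cB)$. By the triangle identity, $p^*$ inverts the unit $E\to p_*p^*E$. As $p$ is essentially surjective, the unit is itself an equivalence. Thus $p^*$ is fully faithful on presheaves.

Now let $\cX$ be arbitrary. The Yoneda embedding of $\cX^{\op}$ exhibits $\Fun(\cA,\cX)^{\op}$ as a full subcategory of
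\[
\Fun(\cA^{\op},\Fun(\cX,\cS))\simeq\Fun(\cX,\cP(\cA)),
\]
and similarly for $\cB$. By the case of presheaves, $\Fun(\cX,\cP(\cB))\to\Fun(\cX,\cP(\cA))$ is fully faithful, and its image contains every $F\colon\cA\to\cX$ which inverts the transition maps. The resulting extension $\cB^{\op}\to\Fun(\cX,\cS)$ of $F$ has corepresentable values, since $p$ is essentially surjective. It therefore comes from a functor $\cB\to\cX$.
\end{proof}

\subsection{The Comparison Theorem} \label{theorem_section}

\begin{theorem} \label{main_thm}
Let $\cC$ be any $\infty$-operad. Then $p^*\colon\ialg_{\disk_n}(\cC)\to\ialg_{\disk_n^{\col}}(\cC)$ is fully faithful. An algebra $A$ lies in its essential image if and only if $A(r)\to A(R)$ is an equivalence for all $r\le R$.
\end{theorem}

\begin{proof}
Let $\cA=(\disk_n^{\col})^\otimes$ and $\cB=\disk_n^\otimes$. The functor $p\colon\cA\to\cB$ is surjective on objects. For $Y=(R_1,\dots,R_m)$ put
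\[
Y_t=(R_1+t,\dots,R_m+t),
\]
with transition maps given by concentric inclusions over the identity of $\langle m\rangle$. These are inverted by $p$. If $X=(r_1,\dots,r_k)$ and $t\ge r_1+\dots+r_k$, then Lemma \ref{radii_lemma} applies to every factor in the formula \eqref{maps_eqn} for $\Map(X,Y_t)$. So the hypotheses of Proposition \ref{localization_prop} hold, and both rows of the square
\[
\xymatrix{
\Fun(\cB,\cC^\otimes)\ar[r]^{p^*}\ar[d] & \Fun(\cA,\cC^\otimes)\ar[d]\\
\Fun(\cB,\Fin)\ar[r]^{p^*} & \Fun(\cA,\Fin)
}
\]
are fully faithful. The vertical maps are categorical fibrations, because $\cC^\otimes\to\Fin$ is one. Taking their fibres over the structure maps of $\cB$ and $\cA$ gives a fully faithful functor
\begin{equation} \label{fibres_eqn}
\Fun_{\Fin}(\cB,\cC^\otimes)\longrightarrow\Fun_{\Fin}(\cA,\cC^\otimes).
\end{equation}
Restricting it to the full subcategories of algebras proves the first claim.

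An algebra in the image of $p^*$ inverts concentric inclusions, because $p$ does. Conversely, suppose that $A$ inverts them. Under the equivalence $\cC^\otimes_{\langle m\rangle}\simeq\cC^m$, the map $A(Y_t)\to A(Y_{t+1})$ is the tuple of maps $A(R_j+t)\to A(R_j+t+1)$. So $A$ inverts the transition maps, and $A\simeq B\circ p$ for a functor $B\colon\cB\to\cC^\otimes$. Since the bottom row of the square is fully faithful, we may take $B$ and this equivalence to lie over $\Fin$.

Finally, an inert morphism of $\cB$ is determined up to equivalence by its source and its image in $\Fin$. It is therefore equivalent to the image under $p$ of an inert morphism of $\cA$. As $A$ preserves inert morphisms, so does $B$. Hence $B$ is a $\disk_n$-algebra with $p^*B\simeq A$.
\end{proof}

\begin{remark}
The proof never shrinks a disk. It therefore also works for the full suboperad of $\disk_n^{\col}$ on any unbounded set of radii: take the entries of $Y_t$ to increase to infinity within that set.
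\end{remark}

\subsection{$G$-Structures} \label{G_section}

Let $G$ be a topological group with a continuous homomorphism to $\mathrm{O}(n)$. It acts on both operads, and we may form the semidirect products $\disk_n^{\col,G}$ and $\disk_n^G$ as in \cite{SW}. Their spaces of $k$-ary operations are those of $\disk_n^{\col}$ and $\disk_n$ multiplied by $G^k$. We give concentric inclusions the label $1\in G$.

\begin{theorem} \label{G_thm}
Theorem \ref{main_thm} holds for the map $\disk_n^{\col,G}\to\disk_n^G$.
\end{theorem}

\begin{proof}
On operations this map is $p\times\mathrm{id}_{G^k}$, so it satisfies the conclusion of Lemma \ref{radii_lemma}. It sends concentric inclusions into the connected subspace $\disk_n(1)\times\{1\}$, which contains the identity. The proof of Theorem \ref{main_thm} used nothing else about the two operads.
\end{proof}

\section{Observables and Topological Twists} \label{twist_section}

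In this section $\obs$ is a prefactorization algebra on $\RR^n$ valued in cochain complexes over $\CC$, and $F_r=\obs(B_r(0))$. We leave fermionic parity out of the notation. As in \cite[Section 2.3]{ES}, we assume that smooth forms with values in observables can be integrated over smooth simplices, compatibly with the structure maps and with the theorems of Stokes and Fubini. This holds, for example, for convenient vector spaces with bounded structure maps.

\subsection{De Rham Actions}

Let $G$ be a Lie group, let $H=G\ltimes\RR^n$, and let $\mathfrak h$ be the complexified Lie algebra of $H$. A point of $\disk_n^{\col,G}(r_1,\dots,r_k|R)$ is a tuple $h\in H^k$. Inserting $h'\in H^l$ in the $i$th slot replaces $h_i$ by $(h_ih'_1,\dots,h_ih'_l)$. These spaces are open subsets of products of $G^k$ with closed balls. They are thus manifolds with corners, and we may use smooth singular chains $\mathrm C_\bullet$ on them.

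Recall that a smooth action of $H$ on $\obs$ has two parts. The first is an action by isomorphisms $\alpha_h\colon\obs(U)\to\obs(hU)$ compatible with the factorization products. The second is an action $v\mapsto\partial(v)$ of $\mathfrak h$ by derivations. Translating by the $\alpha_{h_i}$ and multiplying gives maps
\[
m_h\colon F_{r_1}\otimes\dots\otimes F_{r_k}\longrightarrow F_R.
\]
One requires that $m_h$ be smooth in $h$, and that its derivative along the left-invariant vector field $v$ in the $i$th slot be $m_h\circ\partial^{(i)}(v)$. Here the superscript indicates the tensor factor acted on.

\begin{definition}[{see \cite[Section 2.4]{ES}}] \label{dR_def}
An \emph{$H_{\dR}$-action} is a smooth action of $H$ together with a linear map $\eta$ from $\mathfrak h$ to derivations of degree $-1$ such that
\[
[d,\eta(v)]=\partial(v),\quad[\eta(v),\eta(w)]=0,\quad[\partial(v),\eta(w)]=\eta([v,w]),\quad\alpha_h\eta(v)\alpha_h^{-1}=\eta(\Ad_hv).
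\]
\end{definition}

\begin{prop} \label{dR_prop}
An $H_{\dR}$-action makes $\{F_r\}$ an algebra over $\mathrm C_\bullet(\disk_n^{\col,G})$ in which a point $h$ acts by $m_h$.
\end{prop}

\begin{proof}
Let $\theta_i=h_i^{-1}d_{\dR}h_i$ be the Maurer--Cartan form in the $i$th slot. Consider the operator-valued forms
\[
\xi=\sum_i\eta^{(i)}(\theta_i),\qquad L=\sum_i\partial^{(i)}(\theta_i),\qquad\zeta=\sum_i\eta^{(i)}(d_{\dR}\theta_i),
\]
of total degrees $0$, $1$ and $1$. Put $\mu=m\,e^\xi$; the exponential is a finite sum. Let $D=d_{\dR}+[d,-]$. The axioms and the equation $d_{\dR}\theta_i=-\frac12[\theta_i,\theta_i]$ give
\[
Dm=mL,\qquad D\xi=\zeta-L,\qquad[L,\xi]=-2\zeta,\qquad[\zeta,\xi]=0.
\]
It follows that
\[
Le^\xi=e^\xi(L-2\zeta),\qquad De^\xi=e^\xi\big(D\xi+\tfrac12[D\xi,\xi]\big)=e^\xi(2\zeta-L).
\]
Therefore $D\mu=m(Le^\xi+De^\xi)=0$.

Now insert $h'$ in the $i$th slot. The Maurer--Cartan form of $h_ih'_j$ is $\Ad_{h'_j}^{-1}\theta_i+\theta'_j$. The Leibniz rule and the equivariance of $\eta$ give
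\[
\eta(\theta_i)\circ m_{h'}=m_{h'}\circ\sum_j\eta^{(j)}\big(\Ad_{h'_j}^{-1}\theta_i\big).
\]
The maps $m$ are compatible with composition, and all the terms in the exponents commute. So the pullback of $\mu$ along the $i$th composition map is $\mu\circ_i\mu'$.

Let a chain $c$ act by $\int_c\mu$, with the usual Koszul signs. This is a chain map by Stokes' theorem. It respects composition by Fubini's theorem, since the shuffle product triangulates a product of simplices. Compatibility with permutations and identities is immediate from the formula for $\mu$.
\end{proof}

Algebras over the chains on a topological operad $\cO$, localized at quasi-isomorphisms, form the $\infty$-category of $\cO$-algebras in the derived $\infty$-category of complexes over $\CC$ \cite[Theorem 4.1.1]{Hinich}. Proposition \ref{dR_prop} and Theorem \ref{G_thm} therefore combine to give the following.

\begin{corollary} \label{summary_cor}
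Suppose that $\obs$ has an $H_{\dR}$-action and that $F_r\to F_R$ is a quasi-isomorphism for all $r\le R$. Then $F_1$ is canonically a $\disk_n^G$-algebra. In particular it is an $\EE_n$-algebra when $G$ is trivial, and a framed $\EE_n$-algebra when $G=\mathrm{SO}(n)$.
\end{corollary}

\subsection{Topological Twists}

Let $V\oplus\Pi\Sigma$ be a supertranslation algebra, so that $V=\CC^n$ is central and $\Sigma$ brackets into $V$. Suppose that $\obs$ has a smooth action of $\RR^n$, and that $\partial$ extends to an action $\nu$ of this algebra by derivations commuting with $d$ and with translations.

A \emph{twisting datum} consists of a circle of R-symmetries and a square-zero element $Q\in\Sigma$ of weight $1$. The circle grades both $\Sigma$ and $\obs$ by weight, and $V$ has weight $0$. The twist $\obs^Q$ has differential $d+\nu(Q)$, and its degree is the sum of the original degree and the weight \cite[Section 3.2]{ES}. The datum is \emph{topological} if $[Q,-]\colon\Sigma\to V$ is surjective.

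\begin{corollary} \label{twist_cor}
Suppose that the twisting datum is topological and that $\obs^Q(B_r(0))\to\obs^Q(B_R(0))$ is a quasi-isomorphism for all $r\le R$. Then $\obs^Q(B_1(0))$ is an $\EE_n$-algebra.
\end{corollary}

\begin{proof}
Since $V$ has weight $0$, the map $[Q,-]$ has a linear section $s$ with values in the weight $-1$ part of $\Sigma$. The bracket $[s(v),s(w)]\in V$ has weight $-2$, so it vanishes. The derivations $\eta(v)=\nu(s(v))$ of $\obs^Q$ thus have degree $-1$ and commute in the graded sense. They also commute with translations, and
\[
[d+\nu(Q),\eta(v)]=\nu([Q,s(v)])=\partial(v).
\]
This is an $\RR^n_{\dR}$-action on $\obs^Q$, so Corollary \ref{summary_cor} applies with $G$ trivial.
\end{proof}

\end{document}
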